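\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\bQl}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcL}{\mathscr{L}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

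\begin{document}

\title{Jacobian graphs without monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Forey, Fresán, Kowalski and
  Wigderson that jacobian graphs are $K_{2,3}$-free, are nearly
  Ramanujan, and have semicircular spectrum. Tannakian equidistribution
  theory is replaced by the integrality of the limiting moments and an
  elementary argument with Gram determinants. The auxiliary hypotheses of
  the original theorem are not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{ffkw}, Forey, Fresán, Kowalski and Wigderson used curves of
genus $1$ and~$2$ over finite fields to produce regular graphs that
contain no $K_{2,3}$, although their eigenvalues obey the semicircle law,
as those of a random graph do. The semicircle law is the hard part of
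their theorem. They derive it from the equidistribution theory
of~\cite{ffk}, which rests on generic vanishing for perverse sheaves,
tannakian categories and quantitative sheaf theory. That theory describes
the spectrum through a compact group, which then has to be identified.

We show here that one can do without the group. The moments of the
spectrum count closed walks, hence points on varieties, and as a result
the averaged limit of the spectral measures has \emph{integer} moments.
On $[-2,2]$ this is a severe constraint. Once the second and fourth
moments are known, linear algebra shows that the limit is either the
semicircle law or finitely supported, and an Euler characteristic rules
out the second case. Integrality also removes the averaging and leads to
the rate of convergence.

The construction starts from:
\begin{itemize}
\item a finite field $k$, with algebraic closure $\bar k$ and extension
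  $k_n\subset\bar k$ of degree $n$;
\item a smooth, projective and geometrically connected curve $C/k$ of
  genus $g$;
\item an effective divisor $\mfm$, and a divisor $D_0$ of degree $1$
  prime to $\mfm$, both defined over~$k$.
\end{itemize}
Let $J=J_{\mfm}$ be the generalized jacobian~\cite{serre}. Its points are
the divisors of degree $0$ on $C^{\circ}=C\setminus\mfm$, modulo the
divisors of functions congruent to $1$ modulo $\mfm$. Let
$\iota\colon C^{\circ}\to J$ be the map $x\mapsto (x)-D_0$, and put
$S_n=\iota(C^{\circ}(k_n))$ and $d_n=|S_n|$.

\begin{definition}
  The \emph{jacobian graph} $\Gamma_n$ has the elements of $J(k_n)$ as
  vertices, two of them being adjacent when their sum lies in $S_n$
  (loops are allowed). Its \emph{non-trivial eigenvalues} are those of
  $d_n^{-1}A$ on the functions of sum zero, where $A$ is the adjacency
  operator.\footnote{\,For large $n$ we have $d_n\geq 2$, and these are
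    exactly the eigenvalues different from $1$, by part (2) below.
    Finitely many values of $n$ do not affect the spectral statements.}
\end{definition}

\begin{theorem}\label{th-main}
  Suppose that $g\in\{1,2\}$ and $\dim J=2$, and write $q=|k_n|$.
  \begin{enumerate}[label=\textup{(\arabic*)},itemsep=4pt]
  \item The graph $\Gamma_n$ is finite, regular of degree $d_n$, and
    $K_{2,3}$-free.
  \item Its non-trivial eigenvalues satisfy
    $|\lambda|\leq 2q^{-1/2}+O(q^{-1})$.
  \item When $C$ is ordinary, they satisfy the Ramanujan bound
    $|\lambda|\leq 2\sqrt{d_n-1}/d_n$ for all $n$ in a set of positive
    density.
  \item As $n\to+\infty$, the probability measures
    \[
      \mu_n=\frac{1}{|J(k_n)|-1}\sum_{\lambda}
      \delta_{\lambda d_n/\sqrt{d_n-1}},
    \]
    formed from the non-trivial eigenvalues with their multiplicities,
    converge weakly to the semicircle law
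    $\musc=\frac{1}{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$.
  \item In the $1$-Wasserstein distance, we have
    $W_1(\mu_n,\musc)\ll 1/n$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  We compare the statement and its proof with earlier work.
  \begin{enumerate}[itemsep=4pt]
  \item Theorem~\ref{th-main} contains the main theorem of~\cite{ffkw}.
    There, the semicircle law is proved when the point $a$ of
    Lemma~\ref{lm-sidon} lies in $2J(k)$ and, if $g=1$, under a further
    condition on either the trace of Frobenius or the unramified
    characters. The authors expect the restriction in genus~$1$ to be
    lifted by work of Zurbuchen, whose paper~\cite{zurbuchen} gives a
    criterion for characters to be unramified. That route goes deeper
    into the tannakian theory.

  \item Our proof is not elementary. It uses Weil's bound, the standard
    properties of étale cohomology, Deligne's theory of
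    weights~\cite{weil2} and, for the rate only, Katz's bound on Betti
    numbers~\cite{katz-betti}. It uses no result of \cite{ffkw}
    or~\cite{ffk}, no perverse sheaves, no classification of subgroups
    of $\mathbf{SU}_2$, and not the estimate of Kowalski and
    Untrau~\cite{ku} from which (5) was first deduced.

  \item The plan of computing a fourth moment and then excluding a finite
    case is that of~\cite{ffkw} and \cite{ffk}, and goes back to Katz.
    Proposition~\ref{pr-rigid} takes over the role of Larsen's
    alternative~\cite{katz-larsen}. Averaging over $n$ is also borrowed
    from~\cite{ffk}. For parts (1)--(3), we essentially follow
    \cite{ffk2} and~\cite{ffkw}.

  \item Proposition~\ref{pr-rigid} was suggested by Helson's theorem on
    measures whose Fourier coefficients take finitely many
    values~\cite{helson}. Measures of the same kind are attached to ADE
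    graphs by Banica and Bisch~\cite{bb}. The Euler characteristics in
    Section~\ref{sec-weights} are generic ranks of convolution powers,
    which Krämer~\cite{kramer} studies on complex abelian varieties; for
    convolution on elliptic curves over finite fields, see
    Katz~\cite{katz-elliptic}.
  \end{enumerate}
\end{remark}

\subsection*{Notation.}
The letter $q$ always stands for $|k_n|$. Implied constants are
independent of $n$, but may depend on the curve and the other fixed data.
We write $\nu(f)=\int f\,d\nu$, and call a measure on $\Rr$
\emph{symmetric} if it is invariant under $x\mapsto -x$. For probability
measures, $W_1(\mu,\nu)$ is the supremum of $|\mu(f)-\nu(f)|$ over the
$1$-Lipschitz functions $f$ with $f(0)=0$.

\section{Integer moments: a criterion for the semicircle law}

This section involves no geometry. The following statement is the key to
the paper.

\begin{proposition}\label{pr-rigid}
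  Let $\nu$ be a symmetric probability measure on $[-2,2]$ whose moments
  are integers, with $\nu(x^2)=1$ and $\nu(x^4)=2$. If its support is
  infinite, then $\nu=\musc$.
\end{proposition}

\begin{proof}
  Using $x=2\cos\theta$, lift $\nu$ to a measure on $\Rr/2\pi\Zz$
  invariant under $\theta\mapsto-\theta$. As the support is infinite, the
  functions $v_j=\sqrt{2}\,e^{2ij\theta}$, for $j\in\Zz$, are linearly
  independent in $L^2(\nu)$. Their inner products are
  \[
    \langle v_j,v_l\rangle=c_{|j-l|},\qquad\text{where}\quad
    c_j=\nu(2\cos 2j\theta).
  \]
  The $c_j$ are integers because $2\cos 2j\theta\in\Zz[x]$, and
  $(c_0,c_1,c_2)=(2,-1,0)$. They determine~$\nu$, and $\musc$ corresponds
  to the sequence $(2,-1,0,0,\ldots)$. So we must show that $c_j=0$ for
  $j\geq 3$.

  Let $h_j$ be the squared distance from $v_j$ to the span of
  $v_0,\ldots,v_{j-1}$. Since inner products are unchanged by shifting
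  indices, the sequence $(h_j)$ is non-increasing. Each product
  $h_0\cdots h_j$ is a Gram determinant, hence a positive integer. It
  follows that $h_j\geq 1$ for all~$j$.

  Suppose that there is a least $m\geq 3$ with $c_m\neq 0$. By linear
  independence, we have $|c_m|<2$ and $0<\|v_0+\cdots+v_m\|^2=2+2c_m$, so
  $c_m=1$. Thus $v_0,\ldots,v_m$ have the same Gram matrix as
  \[
    e_0-e_1,\quad e_1-e_2,\quad\ldots,\quad e_{m-1}-e_m,\quad e_m+e_0,
  \]
  where $e_0,\ldots,e_m$ are orthonormal. The first $m$ of these vectors
  span the hyperplane orthogonal to $e_0+\cdots+e_m$, so $h_m=4/(m+1)$.
  This forces $m=3$ and $h_3=h_4=h_5=1$.

  The component of $v_3$ orthogonal to $v_0,v_1,v_2$ is
  $w=v_3+\frac12(v_2-v_0)$. Since $h_5=h_3$, adjoining $v_{-1}$ and
  $v_{-2}$ to these three vectors brings their span no closer to $v_3$.
  Hence
  \[
    0=\langle w,v_{-1}\rangle=c_4+1,\qquad
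    0=\langle w,v_{-2}\rangle=c_5+\tfrac12c_4.
  \]
  We get $c_5=\frac12$, which is not an integer.
\end{proof}

We now turn this into a criterion for sequences of measures whose moments
behave like numbers of points over finite fields.

\begin{proposition}\label{pr-criterion}
  Let $(\nu_n)_{n\geq 1}$ be finite positive symmetric measures on
  $[-2,2]$, and let $B,\kappa>1$. Assume that:
  \begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt]
  \item for each $j\geq 0$, the sequence $n\mapsto\nu_n(x^j)$ is a sum of
    at most $B^{j+1}$ sequences $\pm\beta^n$, where $\beta\in\Cc$ and
    $|\beta|$ is an integral power of $\kappa$;
  \item $\nu_n(1)=1+O(\kappa^{-n})$, $\nu_n(x^2)\to 1$ and
    $\nu_n(x^4)\to 2$;
  \item no non-zero even polynomial $P\in\Zz[x]$ satisfies
    $\nu_n(P^2)\to 0$.
  \end{enumerate}
  Then $|\nu_n(f)-\musc(f)|\ll 1/n$, uniformly for $1$-Lipschitz
  functions $f$ with $f(0)=0$.
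\end{proposition}

\begin{proof}
  For $f\in\Zz[x]$, write $\nu_n(f)=\sum_{\beta}m_{\beta}(f)\beta^n$ with
  distinct $\beta$ and integers $m_{\beta}(f)$. If no term of modulus
  larger than $|\beta|^n$ occurs, then
  \[
    m_{\beta}(f)=\lim_{N\to+\infty}\frac1N\sum_{n\leq N}
    \beta^{-n}\nu_n(f).
  \]
  As $\nu_n(f)$ is bounded, this shows that no $\beta$ with $|\beta|>1$
  occurs, so the formula holds whenever $|\beta|=1$. Taking $\beta=1$, we
  see that the averages $N^{-1}\sum_{n\leq N}\nu_n$ converge weakly to a
  symmetric probability measure $\nu$ with integer moments. The formula
  then gives $|m_{\beta}(f)|\leq\nu(|f|)$ for $|\beta|=1$. If
  $\nu(|f|)<1$, these integers must vanish, and only terms with
  $|\beta|\leq\kappa^{-1}$ remain. Therefore, for $f\in\Zz[x]$,
  \begin{equation}\label{eq-gap}
    \nu(|f|)<1\quad\Longrightarrow\quad
    |\nu_n(f)|\leq \|f\|\,B^{\deg f+1}\kappa^{-n},
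  \end{equation}
  where $\|f\|$ is the sum of the absolute values of the coefficients.

  If $\nu$ had finite support, the rational quadratic form
  $P\mapsto\nu(P^2)$ on even polynomials of some bounded degree would be
  degenerate. Its kernel would contain a non-zero $P\in\Zz[x]$, and
  \eqref{eq-gap} for $f=P^2$ would contradict (c). Hence $\nu=\musc$ by
  (b) and Proposition~\ref{pr-rigid}.

  The Chebyshev polynomials, defined by $X_0=1$, $X_1=x$ and
  $X_{j+1}=xX_j-X_{j-1}$, are orthonormal for $\musc$ and satisfy
  $\|X_j\|\leq 2^j$. For $j\geq 1$, the function $|X_j|$ is not constant,
  so $\musc(|X_j|)<1$ by Cauchy--Schwarz. Thus \eqref{eq-gap} and (b)
  give
  \[
    |\nu_n(X_j)-\musc(X_j)|\ll (2B)^j\kappa^{-n}
  \]
  uniformly for $j\geq 0$.

  Finally, let $f$ be $1$-Lipschitz with $f(0)=0$. By Jackson's
  theorem~\cite[Ch.\,1]{rivlin}, for each $R\geq 1$ there is a polynomial
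  of degree $\leq R$ within $O(1/R)$ of $f$ on $[-2,2]$. Its coefficients
  in the orthonormal basis $(X_j)$ are $O(1)$, so
  \[
    |\nu_n(f)-\musc(f)|\ll \frac1R+(2B)^R\kappa^{-n}.
  \]
  We take $R=\lceil\eps n\rceil$, where $\eps>0$ satisfies
  $(2B)^{\eps}<\kappa$.
\end{proof}

\section{Jacobian graphs: subgraphs and spectral bounds}

The condition $\dim J=2$ means that $g=1$ and $\deg\mfm=2$, or that $g=2$
and $\deg\mfm\leq 1$. In genus $2$, passing from $\mfm=0$ to a modulus of
degree $1$ leaves $J$ unchanged and deletes one element of $S_n$. It
therefore replaces $\Gamma_n$ by a subgraph, and moves each character sum
over $S_n$ by at most $1$. The proofs of (1)--(5) will leave room for
this change, and otherwise we assume from now on that
\[
  2g-2+\deg\mfm=2.
\]

Let $E$ be the usual jacobian of $C$. There is an exact sequence
\[
  0\longrightarrow H\longrightarrow J
  \stackrel{\pr}{\longrightarrow} E\longrightarrow 0,
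\]
which remains exact on $k_n$-points by Lang's theorem. The group $H$ is
trivial if $g=2$, and is $\mathbf{G}_a$ or a one-dimensional torus if
$g=1$. Since $g\geq 1$, the map $\iota$ is injective. Using Weil's
estimates for $C$ and $E$, we obtain
\begin{equation}\label{eq-sizes}
  d_n=q+O(q^{1/2}),\qquad |J(k_n)|=q^2+O(q^{3/2}),\qquad
  |J(k_n)[2]|\ll q.
\end{equation}

The next lemma is the symmetric Sidon property found in~\cite{ffk2}.

\begin{lemma}\label{lm-sidon}
  There is a point $a\in J(k)$ such that $S_n=a-S_n$ for all $n$, and
  such that $s_1+s_2=s_3+s_4\neq a$, with $s_j\in S_n$, implies
  $\{s_1,s_2\}=\{s_3,s_4\}$.
\end{lemma}

\begin{proof}
  Let $\varphi\colon C\to\mathbf{P}^1$ be the canonical map if $g=2$, and
  a function over $k$ with polar divisor $\mfm$ if $g=1$. It has
  degree~$2$, and we write $(x)+(\tau x)$ for its fiber through $x$. Any
  two fibers in $C^{\circ}$ differ by the divisor of a function congruent
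  to $1$ modulo $\mfm$; for $g=1$, this function has the form
  $(\varphi-c)/(\varphi-c')$. So $a=\iota(x)+\iota(\tau x)$ does not
  depend on $x\in C^{\circ}(\bar k)$. It is Galois-invariant, and
  $S_n=a-S_n$.

  Suppose that $s_j=\iota(x_j)$ satisfy $s_1+s_2=s_3+s_4$ and
  $\{s_1,s_2\}\neq\{s_3,s_4\}$. Then $(x_1)+(x_2)-(x_3)-(x_4)$ is the
  divisor of a non-constant function $f\equiv 1\bmod\mfm$, whose degree
  must be $2$ as $g\geq 1$. This function is a Möbius transform
  of~$\varphi$. Indeed, a curve of genus $2$ has only one pencil of
  degree $2$, while for $g=1$ the polar divisor of $1/(f-1)$ is $\mfm$.
  Hence $x_2=\tau x_1$ and $s_1+s_2=a$.
\end{proof}

For a character $\chi$ of $J(k_n)$, put
\[
  U_n(\chi)=q^{-1/2}\sum_{s\in S_n}\chi(s).
\]
We have $A\chi=q^{1/2}U_n(\chi)\bar\chi$ (compare~\cite{chung}). The
non-trivial eigenvalues of $\Gamma_n$ are therefore $q^{1/2}/d_n$ times
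the numbers
\begin{equation}\label{eq-spectrum}
  U_n(\chi)\ \text{ for $\chi$ of order $2$},\qquad
  \pm|U_n(\chi)|\ \text{ for each pair $\{\chi,\bar\chi\}$ with
    $\chi^2\neq 1$}.
\end{equation}

A character $\chi\neq 1$ extends, with $\chi(D_0)=1$, to a ray class
character of some conductor $\mathfrak{f}\leq\mfm$, non-trivial in
degree~$0$. Weil's theorem (see~\cite[Ch.\,9]{rosen}) bounds its sum over
$(C\setminus\mathfrak{f})(k_n)$ by $(2g-2+\deg\mathfrak{f})q^{1/2}$.
After removing at most $\deg\mfm-\deg\mathfrak{f}$ terms, we get
\begin{equation}\label{eq-weil}
  |U_n(\chi)|\leq 2\qquad(\chi\neq 1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-main}, parts \textup{(1)--(3)}]
  (1) Finiteness and regularity are clear. The common neighbors of two
  vertices $y\neq y'$ correspond to the pairs $(s,s')\in S_n^2$ with
  $s-s'=y-y'$. Two distinct such pairs satisfy $s_1+s_2'=s_2+s_1'$ and
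  $s_1\notin\{s_2,s_1'\}$, so $s_2'=a-s_1$ by Lemma~\ref{lm-sidon}. Thus
  the first pair determines the second, and there are at most two.

  (2) By \eqref{eq-spectrum} and \eqref{eq-weil}, we have
  $|\lambda|\leq(2q^{1/2}+1)/d_n$, where the term $1$ allows for
  $\deg\mfm=1$. Now apply \eqref{eq-sizes}.

  (3) By the same bound, it suffices that $d_n\geq q+q^{1/2}+5/4$. Let
  $\omega=(\omega_1,\ldots,\omega_{2g})$ be the Frobenius eigenvalues of
  $C$ divided by $|k|^{1/2}$. Since $C$ is ordinary, no $\omega_j$ is a
  root of unity. The powers $\omega^n$ are equidistributed in the
  infinite compact group $G$ that they generate topologically, and
  \[
    d_n=q-F(\omega^n)q^{1/2}+O(1),\qquad F(z)=z_1+\cdots+z_{2g}.
  \]
  On $G$, the function $F$ is real, with mean $0$ and mean square at
  least $2g$. So $(F+1)(2g-F)$ has mean $\leq 0$. As it is positive on a
  punctured neighborhood of the identity, it is negative somewhere, and
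  there $F<-1$. For a suitable $\eps>0$, the integers $n$ with
  $F(\omega^n)<-1-\eps$ thus have positive density, and all large ones
  satisfy the required inequality.
\end{proof}

\section{Jacobian graphs: the semicircle law}

We will apply Proposition~\ref{pr-criterion} to the measures
\[
  \nu_n=\frac{1}{2q^2}\sum_{\chi\neq 1}
  \bigl(\delta_{|U_n(\chi)|}+\delta_{-|U_n(\chi)|}\bigr),
\]
which are supported in $[-2,2]$ by \eqref{eq-weil}. For $r\geq 0$, define
\[
  \pi_r\colon (C^{\circ})^{2r}\to J,\qquad
  \pi_r(x)=\iota(x_1)+\cdots+\iota(x_{2r})-ra,
\]
and for $y\in J(k_n)$ let $N_r(y)$ be the number of $k_n$-points of
$\pi_r^{-1}(y)$. Since $-S_n=S_n-a$, every character $\chi$ satisfies
\begin{equation}\label{eq-fourier}
  q^r|U_n(\chi)|^{2r}=\sum_{x\in C^{\circ}(k_n)^{2r}}\chi(\pi_r(x))
  =\sum_{y\in J(k_n)}N_r(y)\chi(y).
\end{equation}

\begin{lemma}\label{lm-moments}
  The measures $\nu_n$ satisfy \textup{(a)} and \textup{(b)}, with
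  $\kappa=|k|^{1/2}$ and some $B$.
\end{lemma}

\begin{proof}
  Summing \eqref{eq-fourier} over $\chi\neq 1$ gives
  \begin{equation}\label{eq-moments}
    \nu_n(x^{2r})=q^{-r-2}\bigl(|J(k_n)|\,N_r(0)-d_n^{2r}\bigr).
  \end{equation}
  We have $N_0(0)=1$ and $N_1(0)=d_n$. Moreover, $N_2(0)$ is the number
  of solutions of $s_1+s_2=s_3+s_4$ in $S_n$. By Lemma~\ref{lm-sidon},
  there are $d_n^2$ solutions with sum $a$ and $2d_n^2+O(d_n)$ others. So
  (b) follows from \eqref{eq-sizes}.

  For (a), consider a variety over $k$ defined in $\mathbf{A}^M$ by $R$
  equations of degree $\leq D$. By the trace formula and Deligne's
  theorem~\cite[3.3.1]{weil2}, its number of $k_n$-points is a sum of
  terms $\pm\beta^n$ with $|\beta|\in\kappa^{\Zz}$. The number of terms
  is the sum of its compactly supported Betti numbers, which is at most
  $3(D+2)^{M+R}$ by~\cite[Th.\,12]{katz-betti}.

  Let $L=J\times(C^{\circ})^2$, with the two maps to $J$ given by
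  $\sigma(y,x)=y$ and $\sigma'(y,x)=y+\pi_1(x)$. For $r\geq 1$, the
  integer $|J(k_n)|N_r(0)$ counts the families $(w_j)_{j\in\Zz/r\Zz}$ in
  $L(k_n)$ such that $\sigma'(w_j)=\sigma(w_{j+1})$ for all $j$. Fix
  finite partitions of $J$ and $L$ into locally closed affine pieces,
  such that each of $\sigma$ and $\sigma'$ maps every piece of $L$ into a
  piece of $J$. There are $O(1)^r$ ways to prescribe the pieces
  containing the $w_j$. Each gives an affine variety defined by $O(r)$
  equations of bounded degree in $O(r)$ variables. Hence $|J(k_n)|N_r(0)$
  is a sum of $O(1)^r$ terms $\pm\beta^n$. So is
  $d_n^{2r}=|C^{\circ}(k_n)|^{2r}$, and (a) follows from
  \eqref{eq-moments}, the odd moments being zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}, parts \textup{(4)} and
  \textup{(5)}, assuming \textup{(c)}]
  By \eqref{eq-sizes} and \eqref{eq-spectrum}, one passes from $\nu_n$ to
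  $\mu_n$ by changing the contribution of the $O(q)$ characters of
  order~$2$, and then multiplying all positions and masses by factors
  $1+O(q^{-1/2})$. A modulus of degree $1$ moves the atoms by a further
  $O(q^{-1/2})$. Thus $|\mu_n(f)-\nu_n(f)|\ll q^{-1/2}$ uniformly for
  $1$-Lipschitz $f$ with $f(0)=0$. Proposition~\ref{pr-criterion} now
  gives (5), and (5) implies (4).
\end{proof}

All that remains is condition (c), which is the subject of the last
section.

\begin{theorem}\label{th-infinite}
  If $P\in\Zz[x]$ is even and non-zero, then $\nu_n(P^2)$ does not tend
  to $0$.
\end{theorem}

\section{Complements on weights}\label{sec-weights}

The idea is the following. If $P(|U_n(\chi)|)$ were small in mean square,
its Fourier transform would be a trace function with unusually low
weights. Duality allows this only if a certain Euler characteristic
vanishes, and that number turns out to be a derivative of $P$.

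Fix a prime $\ell$ invertible in $k$ and identify $\bQl$ with $\Cc$. Let
$Z/k$ be smooth and geometrically irreducible. By a \emph{virtual sheaf}
on $Z$, we mean an element $\sum m_j[\mcF_j]$ of the Grothendieck ring of
lisse $\bQl$-sheaves, where each $\mcF_j$ is pure of some integer weight
$w_j$. It has a trace function $t$ on every $Z(k_n)$, and we use the same
letter for the virtual sheaf. Its \emph{weight polynomial}
\[
  W(t)=\sum_j m_j\rk(\mcF_j)\,u^{w_j}\in\Zz[u,u^{-1}]
\]
is additive and multiplicative in $t$. By the trace formula
and~\cite[3.3.1]{weil2}, counting points on the fibers of a morphism to
$Z$ defines a virtual sheaf on a dense open subset, namely the
alternating sum of the direct images with compact support. The same holds
for sums over the fibers of the trace function of a pure sheaf. Powers of
$q$ come from Tate twists, and $W(q)=u^2$.

We need the following form of the standard orthogonality relations.

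\begin{lemma}\label{lm-orth}
  If a virtual sheaf $t$ on $Z$ satisfies
  $\sum_{z\in Z(k_n)}|t(z)|^2\to 0$, then it is a combination of sheaves
  of weights $<-\dim Z$.
\end{lemma}

\begin{proof}
  Suppose that $t\neq 0$, and write $t=\sum m_j[\mcF_j]$ with distinct
  irreducible $\mcF_j$ and $m_j\neq 0$. Let $t_j$ be the trace function
  of $\mcF_j$, let $w$ be the largest weight, and put $e=\dim Z$. If
  $w_i=w_j=w$, then $q^{-w}t_i\overline{t_j}$ is the trace function of
  $\mcF_i\otimes\mcF_j^{\vee}$. Deligne's theorem, together with Poincaré
  duality for $H^{2e}_c$, gives
  \[
    q^{-e-w}\sum_{z\in Z(k_n)}t_i(z)\overline{t_j(z)}
    =\Tr\bigl(\mathrm{Fr}^{-n}\mid
    \Hom_{Z_{\bar k}}(\mcF_i,\mcF_j)\bigr)+O(q^{-1/2}).
  \]
  The Cesàro limit of the right-hand side is the multiplicity of the
  eigenvalue $1$ of Frobenius. Its fixed vectors are the homomorphisms
  defined over $k$, so this multiplicity is zero for $i\neq j$ and
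  positive for $i=j$. Pairs involving a smaller weight contribute
  $O(q^{-1/2})$. Hence $q^{-e-w}\sum_z|t(z)|^2$ has a positive Cesàro
  limit, and the hypothesis forces $e+w<0$.
\end{proof}

Suppose from now on that $P$ is a counterexample to
Theorem~\ref{th-infinite}. The condition $\nu_n(P^2)\to 0$ says that the
mass of $\nu_n$ outside any neighborhood of the zeros of $P$ tends
to~$0$. It is preserved if we replace the exponent of $x^2-4$ in $P$ by
any positive integer. So we may assume that
\begin{equation}\label{eq-P}
  P=\sum_r b_rx^{2r}=(x^2-4)^gP_0,\qquad
  P_0\in\Zz[x]\text{ even},\quad P_0(2)\neq 0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-infinite} for $g=2$]
  By \eqref{eq-fourier}, we have for $y\in J(k_n)$
  \[
    t(y):=q^{-2}\sum_{\chi\neq 1}P(|U_n(\chi)|)\bar\chi(y)
    =\sum_r b_rq^{-r-2}\bigl(|J(k_n)|\,N_r(y)-d_n^{2r}\bigr),
  \]
  and Parseval's identity gives $\sum_y|t(y)|^2\ll\nu_n(P^2)\to 0$.

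  The tangent direction of $\iota(C)$ at $\iota(x)$ is the image
  $\varphi(x)$ of $x$ under the canonical map. For $r\geq 1$, the map
  $\pi_r$ is therefore smooth outside the curve
  $\varphi(x_1)=\cdots=\varphi(x_{2r})$, and its general fiber $V_r$ is
  smooth and projective of dimension $2r-2$. On a small enough dense open
  subset of $J$, we thus have $N_0=0$ and, by purity,
  \[
    W(N_r)=\sum_i(-1)^i\dim H^i(V_r)\,u^i.
  \]
  By Poincaré duality, $u^{2-2r}W(N_r)$ is invariant under
  $u\mapsto 1/u$. Its value at $u=1$ is the Euler characteristic of
  $V_r$. As $V_r$ has trivial normal bundle, this is the intersection
  number of $V_r$ with the Chern class $c_{2r-2}(C^{2r})$. That class is
  numerically $(-2)^{2r-2}$ times the sum of the $\binom{2r}{2}$
  coordinate surfaces $C\times C$, and each of them maps to $J$ with
  degree $2$. So the Euler characteristic is $2r(2r-1)2^{2r-2}$.

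  Put $v=u+u^{-1}$. Then $W(d_n)=u(v-4)$ and
  $W(|J(k_n)|)=(u-1)^4=u^2(v-2)^2$, while \eqref{eq-P} gives
  $P(v-4)=(v-2)^2(v-6)^2P_0(v-4)$. Therefore
  \[
    W(t)=u^{-4}(v-2)^2\,T(u),\qquad
    T(u)=\sum_r b_ru^{2-2r}W(N_r)-(v-6)^2P_0(v-4).
  \]
  By Lemma~\ref{lm-orth}, all exponents of $u$ in $W(t)$ are $<-2$, so
  all exponents in $T$ are negative. But $T(u)=T(1/u)$, hence $T=0$. This
  is impossible, since
  \[
    T(1)=P''(2)-16P_0(2)=32P_0(2)-16P_0(2)\neq 0.\qedhere
  \]
\end{proof}

Let now $g=1$, and identify $C$ with $E$ by $x\mapsto(x)-D_0$. The fibers
of $\pi_r$ are no longer projective, and we will recover purity by
twisting with a character. For a character $\chi$ of $J(k)$, let $\chi_n$
be its composition with the norm $J(k_n)\to J(k)$, which is surjective.
The Lang isogeny gives a lisse sheaf $\mcL_{\chi}$ of rank one on $J$
with trace functions $\chi_n$, and distinct characters give
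geometrically non-isomorphic sheaves
\cite[Sommes trig., \S\,1]{sga}. The same facts and notation apply
to~$H$.

\begin{lemma}\label{lm-twist}
  Let $\chi$ be a character of $J(k)$ which is non-trivial on $H(k)$, let
  $\mcL=\iota^*\mcL_{\chi}$, and let $m\geq 1$. For all but finitely many
  $z\in E(\bar k)$, the compactly supported cohomology of
  $\mcL^{\boxtimes m}$ on
  \[
    Y=\{x\in(C^{\circ})^m\mid x_1+\cdots+x_m=z\}
  \]
  is pure of weight $m-1$ and has Euler characteristic $m(-2)^{m-1}$.
\end{lemma}

\begin{proof}
  Any modulus smaller than $\mfm$ has generalized jacobian $E$. By class
  field theory, the Artin conductor of $\mcL$ is therefore exactly
  $\mfm$. In particular, $\mcL$ is ramified at each point of~$\mfm$.
  Since it has rank one, its extension by zero to $C$ equals its total
  direct image.

  Let $j$ be the inclusion of $Y$ in
  $\bar Y=\{x\in C^m\mid\sum x_i=z\}$. If $z$ is not a sum of $m$ points
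  of $\mfm$, every point of $\bar Y$ has a coordinate outside $\mfm$. The
  other coordinates identify $\bar Y$ with $C^{m-1}$. Near the given
  point, $j$ becomes the inclusion of $(C^{\circ})^{m-1}$, and our sheaf
  becomes $\mcL^{\boxtimes(m-1)}$ tensored with a sheaf lisse at that
  point. The Künneth formula gives
  $j_!\mcL^{\boxtimes m}=Rj_*\mcL^{\boxtimes m}$, hence
  \[
    H^i_c(Y,\mcL^{\boxtimes m})=H^i(Y,\mcL^{\boxtimes m}).
  \]
  Now $Y$ is smooth and affine of dimension $m-1$. So the left-hand side
  has weights $\leq i$ and vanishes for $i<m-1$, while the right-hand
  side has weights $\geq i$ and vanishes for $i>m-1$. This proves purity.

  Write $\mathrm{eu}(K)$ for the Euler characteristic of a complex $K$ on
  $E_{\bar k}$. As $E$ has genus $1$, the
  Grothendieck--Ogg--Shafarevich formula~\cite[2.2.1.2]{laumon} says that
  $-\mathrm{eu}(K)$ is the sum of the local conductors of $K$ (drop in
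  rank plus Swan conductor). If $K$ and $K'$ have disjoint sets of
  singularities, it follows that
  \[
    \mathrm{eu}(K\otimes K')
    =\mathrm{eu}(K)\rk(K')+\rk(K)\,\mathrm{eu}(K'),
  \]
  where $\rk$ is the alternating sum of the generic ranks. Let $K_m$ be
  the direct image with compact support of $\mcL^{\boxtimes m}$ under the
  sum map to $E$. The number we seek is $e_m=\rk(K_m)$. We have $e_1=1$
  and $\mathrm{eu}(K_1)=-\deg\mfm=-2$, so $\mathrm{eu}(K_m)=(-2)^m$ by
  Künneth. The stalk of $K_{m+1}$ at $z$ is the cohomology of
  $K_m\otimes[y\mapsto z-y]^*K_1$. Taking $z$ general gives
  $e_{m+1}=(-2)^m-2e_m$, hence $e_m=m(-2)^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-infinite} for $g=1$]
  For a character $\rho\neq 1$ of $H(k_n)$, put
  \[
    \Phi_n(\rho)=q^{-1}\sum_{\chi|_{H(k_n)}=\rho}P(|U_n(\chi)|)^2.
  \]
  These numbers are non-negative and bounded, and
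  $q^{-1}\sum_{\rho\neq 1}\Phi_n(\rho)\leq\nu_n(P^2)\to 0$.

  \smallskip
  \textbf{Step 1.} \emph{After a finite extension of $k$, some character
    $\rho\neq 1$ of $H(k)$ satisfies $\Phi_n(\rho_n)\to 0$.}
  Write $P^2=\sum b'_rx^{2r}$. By \eqref{eq-fourier}, we have for
  $h\in H(k_n)$
  \[
    t(h):=q^{-1}\sum_{\rho\neq 1}\Phi_n(\rho)\bar\rho(h)
    =\sum_r b'_rq^{-r-2}\Bigl(|J(k_n)|\,N_r(h)
    -|E(k_n)|\sum_{y\in H(k_n)}N_r(y)\Bigr),
  \]
  and Parseval's identity gives $\sum_h|t(h)|^2\to 0$. By
  Lemma~\ref{lm-orth}, on a dense open subset $Z$ of~$H$, the function
  $t$ comes from finitely many lisse sheaves $\mcF_j$ of weights
  $\leq -2$. They have finitely many geometric constituents. After
  extending $k$ to make $H(k)$ large, we can therefore choose
  $\rho\neq 1$ such that
  $H^2_c(Z_{\bar k},\mcF_j\otimes\mcL_{\rho})=0$ for all $j$. In the
  inversion formula
  \[
    q^{-1}|H(k_n)|\,\Phi_n(\rho_n)=\sum_{h\in H(k_n)}t(h)\rho_n(h),
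  \]
  the points of $Z$ then contribute $O(q^{-1/2})$ by Deligne's theorem.
  The boundedly many other points contribute $o(1)$, because
  $\sum_h|t(h)|^2\to 0$. This proves the claim.

  \smallskip
  \textbf{Step 2.} \emph{The contradiction.} Extend $\rho$ to a character
  $\chi$ of $J(k)$. The characters of $J(k_n)$ that restrict to $\rho_n$
  are the products $\chi_n\eta$, where $\eta$ is a character of $E(k_n)$.
  By \eqref{eq-fourier}, we have for $z\in E(k_n)$
  \[
    t'(z):=\frac{1}{|E(k_n)|}\sum_{\eta}P(|U_n(\chi_n\eta)|)\bar\eta(z)
    =\sum_r b_rq^{-r}
    \sum_{\substack{x\in C^{\circ}(k_n)^{2r}\\ \pr(\pi_r(x))=z}}
    \chi_n(\pi_r(x)),
  \]
  and $\sum_z|t'(z)|^2\ll\Phi_n(\rho_n)\to 0$. By Lemma~\ref{lm-orth},
  applied on a dense open subset of $E$, all exponents of $u$ in $W(t')$
  are $<-1$. On the other hand, $\pr\circ\pi_r$ is a translate of the sum
  map, and $\pi_r^*\mcL_{\chi}$ is $\mcL^{\boxtimes 2r}$ up to a constant
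  twist of finite order. The term $r=0$ vanishes for $z\neq 0$, so
  Lemma~\ref{lm-twist} and \eqref{eq-P} give
  \[
    W(t')=\sum_{r\geq 1} b_r\,2r(-2)^{2r-1}\,u^{-1}=P'(-2)\,u^{-1}
    =-4P_0(2)\,u^{-1}.
  \]
  Since $P_0(2)\neq 0$, this is a contradiction. Theorems
  \ref{th-infinite} and~\ref{th-main} are proved.
\end{proof}

\end{document}
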